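\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}

\newcommand{\T}{{\scriptscriptstyle\mathsf{T}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Op}{O_{\mathrm{p}}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\dent}{\mathsf{h}}
\newcommand{\av}{\bm{a}}
\newcommand{\bv}{\bm{b}}
\newcommand{\gv}{\bm{g}}
\newcommand{\hv}{\bm{h}}
\newcommand{\wv}{\bm{w}}
\newcommand{\xv}{\bm{x}}
\newcommand{\Bm}{\bm{B}}
\newcommand{\Gm}{\bm{G}}
\newcommand{\Um}{\bm{U}}
\newcommand{\Vm}{\bm{V}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Xc}{\mathcal{X}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}[section]

\begin{document}
\sloppy

\title{Rounding and Forwarding Suffice: A Short Proof of the DoF Theorem for the BC with Imperfect Delayed CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

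\begin{abstract}
For the broadcast channel with two transmit antennas and two single-antenna users, Chen and Elia proved that delayed channel state information at the transmitter (CSIT) need not be perfect. If current CSIT has quality $\alpha$, then delayed CSIT of quality $\beta\ge\frac{1+2\alpha}{3}$ already yields the optimal degrees-of-freedom (DoF) region. They also gave an achievable region for every smaller $\beta$. The known proofs compress past interference, protect it with a channel code, and decode it before the private data.

This note proves the whole theorem without these steps. The transmitter rounds the two interference terms to Gaussian integers and adds them, scaled, to its next signal. The receivers are not required to recover them correctly, since an integer error of bounded size costs no DoF. Achievability then follows from one counting lemma and the point-to-point coding theorem. A short proof of the outer bound is included.
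\end{abstract}

\section{Introduction}
Feedback in a wireless downlink is both late and coarse, and one would like to know how much of its precision is really needed. The basic setting for this question is the two-user multiple-input single-output (MISO) broadcast channel (BC)
\begin{subequations}\label{eq:model}
\begin{align}
y^{(1)}_t&=\hv_t^\T\xv_t+z^{(1)}_t,\\
y^{(2)}_t&=\gv_t^\T\xv_t+z^{(2)}_t.
\end{align}
\end{subequations}
Here $\hv_t,\gv_t\in\mathbb{C}^2$ are the channels of the two users in slot $t$, the noises are independent standard complex Gaussians, and the input obeys $\E\|\xv_t\|^2\le P$. The transmitter has one estimate of the channels during slot $t$ (current CSIT), and receives a second estimate afterwards (delayed CSIT). Chen and Elia \cite{CE12} showed that, beyond a threshold, improving the second estimate brings no further DoF. Our purpose is to give a short and self-contained proof of their theorem.

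\subsection{Related work}
Maddah-Ali and Tse \cite{MAT} discovered that overheard interference, once multicast, helps both users: one cancels it, and the other gains an equation. Kobayashi et al.\ \cite{KYGY} combined this idea with imperfect current CSIT by quantizing the interference. Yang et al.\ \cite{YKGY} and Gou and Jafar \cite{GJ} then determined the optimal DoF under perfect delayed CSIT.

For imperfect delayed CSIT, the proof in \cite{CE12} uses two schemes, one of which has phases of geometrically varying length and a DoF calculation in three cases. The simplest later treatments known to us are the phase-Markov scheme of Chen and Elia \cite{CE13} and, for perfect delayed CSIT, the block-Markov scheme of Yi et al.\ \cite{YYGK}. Both cover more general settings than ours, and both replace the geometric phases by a single repeated block. They retain a nested coding structure: the interference is compressed into bits, the bits are encoded as a common message, and the private data is decoded from an equivalent MIMO channel once that message is recovered.

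We keep the power levels of \cite{CE12} and the repeated structure of \cite{CE13,YYGK}, but remove all coding from the forwarding loop. There is no source code, no common codebook, no overflow event or error propagation to control, and no MIMO rate to evaluate. The encoder is the one formula \eqref{eq:tx}, and its analysis consists of repeated uses of Lemma~\ref{lem:hint}.

Several ingredients are borrowed. Unit-step scalar quantization, with truncation and followed by a channel code, appears in \cite{KYGY,GJ}. Lemma~\ref{lem:hint} is the list form of Fano's inequality. It is used in the spirit of the Ozarow--Wyner bound for discrete inputs \cite{OW,DTD}, and of the way bounded integer discrepancies are discarded in \cite{BT}. The outer bound is due to \cite{YKGY,GJ}. Our proof of it uses the fictitious receiver of \cite{GJ} (see also \cite{TJSP}), and needs neither the extremal inequality used in \cite{YKGY} nor the theorem on feedback in degraded channels used in \cite{GJ}.

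\subsection{Notation and conventions}
Logarithms are binary, $\|\cdot\|$ is the Euclidean (Frobenius) norm, and $\Ent$ and $\dent$ denote entropy and differential entropy. The floor $\lfloor\cdot\rfloor$ acts on the real and imaginary part of each entry. We write $\Qc(r)$ for the set of Gaussian integers of modulus at most $r$, so that $\log|\Qc(r)|=2\log r+O(1)$ for $r\ge1$.

Asymptotics refer to $P\to\infty$. A DoF pair is a limit $d_i=\lim R_i/\log P$ of achievable rates. As usual, $X=\Op(r)$ means that $X/r$ is bounded in probability: for each $\epsilon>0$ there is a $C$ with $\Pr(\|X\|>Cr)\le\epsilon$ for all large $P$. This holds if $\E\|X\|^2=O(r^2)$. Such bounds can be added and multiplied like ordinary $O(\cdot)$ bounds, whatever the dependence between the variables.

\subsection{Structure of paper}
Section~\ref{sec:result} specifies the CSIT model and states the theorem. Section~\ref{sec:scheme} gives the scheme and deduces the theorem. The outer bound is proved in the Appendix.

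\section{MISO BC with imperfect delayed and imperfect current CSIT}\label{sec:result}

\subsection{Quantification of CSIT quality}
The current estimates $\hat\hv_t,\hat\gv_t$ are available to the transmitter from slot $t$ onward, and the delayed estimates $\check\hv_t,\check\gv_t$ from slot $t+1$ onward. The errors
\begin{align*}
\tilde\hv_t&=\hv_t-\hat\hv_t, & \tilde\gv_t&=\gv_t-\hat\gv_t,\\
\ddot\hv_t&=\hv_t-\check\hv_t, & \ddot\gv_t&=\gv_t-\check\gv_t
\end{align*}
each have i.i.d.\ centered complex Gaussian entries. The variance is $P^{-\alpha}$ in the first row and $P^{-\beta}$ in the second, where $0\le\alpha\le\beta\le1$.

Let the \emph{state} $S_t$ consist of the channels of slot $t$ and their estimates, and let $\Gm_t$ be the matrix with rows $\hv_t^\T,\gv_t^\T$. We work under the usual conventions for this model (cf.\ \cite{GJ,CE13}), some of which are left implicit in \cite{CE12}.
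\begin{itemize}
\item[(A1)] The states are i.i.d.\ in time (unit coherence period), independent of the messages and noises, and known to both receivers.
\item[(A2)] Each of $\tilde\hv_t,\tilde\gv_t$ is independent of $(\hat\hv_t,\hat\gv_t)$.
\item[(A3)] $\E\|\Gm_t\|^2=O(1)$, and $\Gm_t$ is almost surely invertible with $\Gm_t^{-1}=\Op(1)$.
\end{itemize}
Condition (A3) holds for any fixed fading law of finite power under which $\hv_t,\gv_t$ are almost surely linearly independent, such as Rayleigh fading.

\subsection{DoF region of the MISO BC}
\begin{theorem}[Chen and Elia \cite{CE12}]\label{thm:main}
Let $0\le\alpha\le\beta\le1$ and $\beta''=\min\{\beta,\frac{1+2\alpha}{3}\}$. Every pair $(d_1,d_2)\in[0,1]^2$ satisfying
\begin{equation}\label{eq:inner}
\begin{aligned}
(1+\beta''-2\alpha)d_1+(1-\beta'')d_2&\le(1+\beta'')(1-\alpha),\\
(1-\beta'')d_1+(1+\beta''-2\alpha)d_2&\le(1+\beta'')(1-\alpha)
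\end{aligned}
\end{equation}
is achievable. These pairs form the polygon with corners
\[
(0,0),\ (0,1),\ (\alpha,1),\ \big(\tfrac{1+\beta''}{2},\tfrac{1+\beta''}{2}\big),\ (1,\alpha),\ (1,0).
\]
If $\beta\ge\frac{1+2\alpha}{3}$, this polygon is the optimal DoF region. It then has symmetric corner $(\frac{2+\alpha}{3},\frac{2+\alpha}{3})$, and consists of the pairs in $[0,1]^2$ with
\begin{equation}\label{eq:outer}
2d_1+d_2\le2+\alpha,\qquad d_1+2d_2\le2+\alpha.
\end{equation}
\end{theorem}

The proof also gives the two consequences drawn in \cite{CE12}.

\begin{corollary}\label{cor:perfect}
If $\beta\ge\frac{1+2\alpha}{3}$, exact knowledge of past channels does not enlarge the DoF region.
\end{corollary}

\begin{corollary}\label{cor:none}
The pentagon with corners $(0,0)$, $(0,1)$, $(\alpha,1)$, $(1,\alpha)$, $(1,0)$ is achievable from current CSIT alone.
\end{corollary}

\section{Single-phase precoding scheme for the two-user MISO BC}\label{sec:scheme}

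We first fix the sense in which a receiver will recover a symbol. A \emph{hint} is a random vector of Gaussian integers that is $\Op(1)$ and whose length does not depend on $P$. Given an observation $\Omega$, call a quantity \emph{almost known} if it is a function of $\Omega$ and some hint. Hints can be concatenated, so any function of $\Omega$ and of a fixed number of almost known quantities is almost known.

\begin{lemma}\label{lem:hint}
Let $s$ be a random vector of Gaussian integers, of fixed length.
\begin{itemize}
\item[(a)] If $s+e$ is almost known and $e=\Op(1)$, then $s$ is almost known.
\item[(b)] If $s$ is almost known and takes at most $P^{O(1)}$ values, then $\Ent(s|\Omega)=o(\log P)$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
(a) We have $s=\lfloor s+e\rfloor-\lfloor e\rfloor$, and $\lfloor e\rfloor$ is a hint.

(b) With probability $1-o(1)$ the hint has norm at most $\log P$. On that event, $\Omega$ leaves only $(\log P)^{O(1)}$ candidates for $s$. Conditioning on whether the event occurs gives
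\[
\Ent(s|\Omega)\le1+O(\log\log P)+o(1)\cdot O(\log P). \IEEEQEDhereeqn
\]
\end{IEEEproof}

\subsection{Scheme $\Xc_\delta$ achieving $(1+\alpha-\delta,\,2\delta-\alpha)$ for $\alpha\le\delta\le\beta''$}
Define the amplitudes
\[
N=P^{\delta/2},\quad M=P^{(\delta-\alpha)/2},\quad K=P^{(1+2\alpha-3\delta)/2}.
\]
By the range of $\delta$, we have $1\le M\le N\le P^{\beta/2}$ and $K\ge1$. Also $NP^{-\alpha/2}=M$ and $NM^2K=\sqrt P$.

\subsubsection{Transmission}
Fix an integer $T$, and use frames of $T+1$ slots. Each slot $t\le T$ carries independent, uniformly distributed symbols
\[
f_t\in\Qc(K),\qquad \av_t,\bv_t\in\Qc(N)\times\Qc(M).
\]
The symbols $f_t,\av_t$ belong to user~1, and $\bv_t$ belongs to user~2. In slot $T+1$ all three are zero.

Let $\Um_t,\Vm_t$ be unitary matrices, chosen from the current estimates so that the first entries of $\hat\gv_t^\T\Um_t$ and $\hat\hv_t^\T\Vm_t$ vanish. Let $\wv_t$ be independent uniformly random unit vectors in $\mathbb{C}^2$, known to all nodes. The transmitter sends
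\begin{equation}\label{eq:tx}
\boxed{\begin{aligned}
\xv_t&=\kappa\,\big(Nc_t\wv_t+\Um_t\av_t+\Vm_t\bv_t\big),\\
c_t&=M^2f_t+Mp_{t-1}+q_{t-1},\\
p_t&=\lfloor\check\hv_t^\T\Vm_t\bv_t\rfloor,\qquad q_t=\lfloor\check\gv_t^\T\Um_t\av_t\rfloor,
\end{aligned}}
\end{equation}
where $p_0=q_0=0$ and $\kappa>0$ is a constant. This rule is causal, since $p_t$ and $q_t$ are first used in slot $t+1$. Table~\ref{tab:scheme} lists the layers of the signal.

\begin{table}[t]
\caption{Layers of scheme $\Xc_\delta$.}\label{tab:scheme}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
\hline
Symbol & Spacing & Amplitude & Prelog of new data\\
\hline
$f_t$ & $NM^2$ & $\sqrt P$ & $1+2\alpha-3\delta$\\
$p_{t-1}$ & $NM$ & $NM^2$ & $0$\\
$q_{t-1}$ & $N$ & $NM$ & $0$\\
$\av_t,\bv_t$ (first entry) & $1$ & $N$ & $\delta$ each\\
$\av_t,\bv_t$ (second entry) & $1$ & $M$ & $\delta-\alpha$ each\\
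\hline
\end{tabular}
\end{table}

The choice of $\Vm_t$, and the bound $\|\bv_t\|\le2N$, give
\begin{align*}
|\hv_t^\T\Vm_t\bv_t|&\le N\|\tilde\hv_t\|+M\|\hv_t\|,\\
|p_t-\hv_t^\T\Vm_t\bv_t|&\le2N\|\ddot\hv_t\|+\sqrt2.
\end{align*}
The right-hand sides have second moments $O(M^2)$ and $O(1)$ respectively. The same holds with the users exchanged. Hence $\E|p_t|^2$ and $\E|q_t|^2$ are $O(M^2)$, and
\begin{equation}\label{eq:pq}
\begin{aligned}
p_t&=\hv_t^\T\Vm_t\bv_t+\Op(1)=\Op(M),\\
q_t&=\gv_t^\T\Um_t\av_t+\Op(1)=\Op(M).
\end{aligned}
\end{equation}
It also follows that $\E\|\xv_t\|^2=\kappa^2\,O(N^2M^4K^2)=\kappa^2\,O(P)$, uniformly over the values of the symbols and of the $\wv_t$. A small enough $\kappa$, independent of $P$, therefore meets the power constraint.

\subsubsection{Reception}
Let $\Omega_i$ consist of the outputs of user~$i$, the states and the vectors $\wv_t$ over one frame. Consider user~1. The ratio $|\hv_t^\T\wv_t|^2/\|\hv_t\|^2$ is uniform on $[0,1]$, and $1/\|\hv_t\|\le\|\Gm_t^{-1}\|$. Thus $1/(\hv_t^\T\wv_t)=\Op(1)$. Since $\|\Um_t\av_t+\Vm_t\bv_t\|\le4N$, we obtain
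\[
\frac{y_t^{(1)}}{\kappa N\hv_t^\T\wv_t}=M^2f_t+Mp_{t-1}+q_{t-1}+\Op(1).
\]
Now apply Lemma~\ref{lem:hint}(a) three times, using $p_{t-1},q_{t-1}=\Op(M)$. Dividing by $M^2$ gives $f_t+\Op(1)$, so $f_t$ is almost known. Subtracting $M^2f_t$ and dividing by $M$ gives $p_{t-1}+\Op(1)$, so $p_{t-1}$ is almost known. Subtracting $Mp_{t-1}$ as well gives $q_{t-1}+\Op(1)$, so $q_{t-1}$ is almost known.

This applies to every slot $t\le T+1$. So for $t\le T$, the quantities $c_t,p_t,q_t$ are almost known, and by \eqref{eq:pq} so is
\[
\begin{bmatrix}y_t^{(1)}/\kappa-Nc_t\hv_t^\T\wv_t-p_t\\ q_t\end{bmatrix}
=\Gm_t\Um_t\av_t+\Op(1).
\]
Multiplying by $(\Gm_t\Um_t)^{-1}=\Op(1)$ gives $\av_t+\Op(1)$. By Lemma~\ref{lem:hint}(a), $\av_t$ is almost known.

User~2 obtains $c_t,p_t,q_t$ in the same way, and then $\bv_t$ from
\[
\begin{bmatrix}p_t\\ y_t^{(2)}/\kappa-Nc_t\gv_t^\T\wv_t-q_t\end{bmatrix}
=\Gm_t\Vm_t\bv_t+\Op(1).
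\]

\subsubsection{DoF calculation}
Put $s_1=(f_t,\av_t)_{t\le T}$ and $s_2=(\bv_t)_{t\le T}$. We have shown that $s_i$ is almost known from $\Omega_i$. Lemma~\ref{lem:hint}(b) gives $I(s_i;\Omega_i)=\Ent(s_i)-o(\log P)$, that is,
\begin{align*}
I(s_1;\Omega_1)&=T(1+\alpha-\delta)\log P-o(\log P),\\
I(s_2;\Omega_2)&=T(2\delta-\alpha)\log P-o(\log P).
\end{align*}

By (A1), successive frames are uses of a memoryless channel $(s_1,s_2)\mapsto(\Omega_1,\Omega_2)$. Give the users independent random codebooks with i.i.d.\ uniform entries. Averaged over the other codebook, user~$i$ faces the memoryless point-to-point channel $s_i\mapsto\Omega_i$, which has a finite input alphabet. By the random coding theorem \cite{Gallager}, its average error probability tends to zero at any rate below $I(s_i;\Omega_i)$ bits per frame. The sum of the two error probabilities then also tends to zero, so some fixed choice of the codebooks and of the $\wv_t$ serves both users.

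This achieves $\frac{T}{T+1}$ times the pair
\begin{equation}\label{eq:point}
(1+\alpha-\delta,\ 2\delta-\alpha).
\end{equation}
Letting $T$ grow slowly enough with $P$ achieves \eqref{eq:point} itself.

\begin{remark}
The two terms in $\beta''$ can be read from the scheme. The condition $\delta\le\beta$ keeps the error of the rounded interference at the noise level. The condition $\delta\le\frac{1+2\alpha}{3}$ says that $K\ge1$, so that the two forwarded integers fit between the private signal and the power limit.
\end{remark}

\subsection{Corner points and proof of Theorem~\ref{thm:main}}
In \eqref{eq:point}, the choice $\delta=\alpha$ gives $(1,\alpha)$, and exchanging the users gives $(\alpha,1)$. The choice $\delta=\beta''$ gives a pair with sum $1+\beta''$. Time sharing between this pair and its mirror image gives $C=(\frac{1+\beta''}{2},\frac{1+\beta''}{2})$. By time sharing and lowering rates, the whole polygon is achievable.

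It remains to match the polygon with the inequalities. If $\alpha=1$, then the polygon, \eqref{eq:inner} and \eqref{eq:outer} all describe the unit square. If $\alpha<1$, then $1+\beta''-2\alpha\ge1-\beta''>0$. So in the half $d_1\ge d_2$ of the square, the first inequality of \eqref{eq:inner} implies the second. Its boundary line passes through $(1,\alpha)$ and $C$. The other half is symmetric, and thus \eqref{eq:inner} describes the polygon. When $\beta''=\frac{1+2\alpha}{3}$, dividing \eqref{eq:inner} by $\frac23(1-\alpha)$ gives \eqref{eq:outer}.

The Appendix shows that $d_1,d_2\le1$ and \eqref{eq:outer} are necessary, even if past states are known exactly. This proves Theorem~\ref{thm:main} and Corollary~\ref{cor:perfect}. For Corollary~\ref{cor:none}, run $\Xc_\alpha$ with the stored current estimates in place of the delayed ones, which amounts to taking $\beta=\alpha$. \hfill$\Box$

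\begin{remark}
For $\beta<\frac{1+2\alpha}{3}$, the pair \eqref{eq:point} with $\delta=\beta$ and its mirror image are the two additional corners of the larger inner bound in \cite{CE13}. For constant and symmetric CSIT quality, the argument above therefore proves that bound as well.
\end{remark}

\section{Conclusions}
The theorem of Chen and Elia follows from one signalling rule, valid for all real $0\le\alpha\le\beta\le1$, in which the interference is rounded and superimposed on the next slot. Bounded integer errors cost no DoF, so the forwarded terms need neither compression nor protection. The only codes used are one point-to-point code for each user.

\section{Appendix - Proof of the outer bound}
We allow $\xv_t$ to depend on the independent messages $W_1,W_2$, on $(\hat\hv_t,\hat\gv_t)$, and on all earlier states. By symmetry it suffices to prove $d_1\le1$ and $2d_1+d_2\le2+\alpha$.

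Following \cite{GJ}, introduce a fictitious copy of user~1,
\[
y'_t=\hv_t'^{\T}\xv_t+z'_t,\qquad \hv'_t=\hat\hv_t+\tilde\hv'_t,
\]
where $\tilde\hv'_t$ and $z'_t$ have the laws of $\tilde\hv_t$ and $z_t^{(1)}$ and are drawn independently of everything else. For a code of length $n$, let $Y_1,Y_2,Y'$ be the three output sequences. Let $S$ collect all states and all $\hv'_t$. Below, $O(1)$ is uniform in $n$ and $P$, while $o(n)$ refers to $n\to\infty$ at fixed $P$.

Given $S$, the second moment of $y_t^{(1)}$ is at most $(1+\|\hv_t\|^2)(1+\E[\|\xv_t\|^2|S])$. The Gaussian entropy bound and Jensen's inequality give $\dent(Y_1|S)\le n(\log P+O(1))$. Fano's inequality, and the positivity of the noise entropy $\log\pi e$, now yield
\begin{align}
nR_1-o(n)&\le n(\log P+O(1))-\dent(Y_1|W_1,S),\label{eq:R1}\\
nR_2-o(n)&\le I(W_2;Y_1,Y',Y_2|W_1,S)\nonumber\\
&\le\dent(Y_1,Y'|W_1,S)+\dent(Y_2|Y_1,Y',S).\label{eq:R2}
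\end{align}
Since $\dent(Y_1|W_1,S)\ge0$, \eqref{eq:R1} gives $d_1\le1$. We bound the two terms of \eqref{eq:R2} in turn.

\emph{First term.} Let $Z_t$ consist of $W_1$ and the entries of $Y_1,Y'$ before slot $t$. Let $F_t$ consist of $(\hat\hv_t,\hat\gv_t)$ and the part of $S$ before slot $t$. Given $F_t$, the pair $(\xv_t,Z_t)$ is independent of $S$. By (A1) and (A2), $\hv_t$ and $\hv'_t$ have the same conditional law given $(\xv_t,Z_t,F_t)$. Therefore
\begin{align*}
\dent(y'_t|Z_t,S)&=\dent(y'_t|Z_t,F_t,\hv'_t)\\
&=\dent(y^{(1)}_t|Z_t,F_t,\hv_t)=\dent(y^{(1)}_t|Z_t,S).
\end{align*}
By the chain rule, and since conditioning reduces entropy,
\begin{equation}\label{eq:twin}
\begin{aligned}
\dent(Y_1,Y'|W_1,S)&\le2\sum_{t=1}^n\dent(y_t^{(1)}|Z_t,S)\\
&\le2\,\dent(Y_1|W_1,S).
\end{aligned}
\end{equation}

\emph{Second term.} Drop the slot index, and let $\Bm$ have rows $\hv^\T,\hv'^{\T}$. Given $(\hv,\hat\hv)$, the variable $\xi=P^{\alpha/2}\det\Bm/\|\hv\|$ is complex Gaussian with unit variance and some mean. Hence $\Pr(|\xi|\le r)\le r^2$, which implies $\E|\xi|^{-1}\le2$. The same holds with $\hv$ and $\hv'$ exchanged. So $\Bm$ is almost surely invertible, and
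\[
\E\|\Bm^{-1}\|\le\E\,\frac{\|\hv\|+\|\hv'\|}{|\det\Bm|}\le4P^{\alpha/2}.
\]
Subtracting $\gv^\T\Bm^{-1}(y^{(1)},y')^\T$ from $y^{(2)}$ cancels $\xv$. What remains is Gaussian noise whose variance, given $S$, is
\[
1+\|\gv^\T\Bm^{-1}\|^2\le(1+\|\gv\|)^2(1+\|\Bm^{-1}\|)^2.
\]
Taking logarithms, applying Jensen's inequality to each factor, and summing over the slots, we get
\begin{equation}\label{eq:residual}
\dent(Y_2|Y_1,Y',S)\le n(\alpha\log P+O(1)).
\end{equation}

Add twice \eqref{eq:R1} to \eqref{eq:R2}, insert \eqref{eq:twin} and \eqref{eq:residual}, divide by $n$ and let $n\to\infty$. The result is
\[
2R_1+R_2\le(2+\alpha)\log P+O(1),
\]
and so $2d_1+d_2\le2+\alpha$. \hfill$\Box$

\end{document}
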